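\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{framed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{inequality}[theorem]{Inequality}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\otilde}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Refresh}{\mathtt{Refresh}}
\newcommand{\Pick}{\mathtt{Pick}}

\begin{document}

\title{Dynamic Coloring Against an Adaptive Adversary:\\
Polylogarithmic Time and Fewer Than $\Delta$ Colors for Sparse Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fastest known algorithms for dynamic $(\Delta+1)$-coloring against an adaptive adversary take $\otilde(\sqrt n)$ time per update (Gil and Halld\'orsson; Assadi and Yazdanyar, SODA 2027). This is the cost of testing one random color by the known methods, and it has been regarded as the limit of random color trials. We show that the limit does not apply outside of near-cliques. For graphs in which every neighborhood misses a $\gamma$ fraction of the possible edges, we maintain a coloring from lists of size $(1-\Omega(\gamma))\Delta$ in $\poly(\log n/\gamma)$ amortized time. The previous bound, without lists, was $\otilde(\sqrt n/\gamma)$. If neighborhoods span at most $\Delta^2/f$ edges, we maintain an $O(\Delta/\log f)$-coloring in $\poly(f,\log n)$ amortized time. Both results follow from a degree reduction that applies to every graph. In polylogarithmic amortized time, it maintains a partition into parts of polylogarithmic degree in which no neighborhood is noticeably denser than in the input.
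\end{abstract}

\section{Introduction}\label{section:introduction}
Every graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors, and fewer colors suffice when neighborhoods are not close to cliques. Molloy and Reed \cite{MR97} showed that for large $\Delta$, one can save $\Omega(\gamma\Delta)$ colors if every neighborhood misses a $\gamma$ fraction of the possible edges. Alon, Krivelevich, and Sudakov \cite{AKS99} showed that $O(\Delta/\log f)$ colors suffice if every neighborhood spans at most $\Delta^2/f$ edges. The first of these results is also the basis of many fast $(\Delta+1)$-coloring algorithms, which treat the sparse nodes and the near-cliques separately.

We consider these problems in the \emph{fully dynamic} setting. An $n$-node graph starts empty and changes by one edge at a time, and a proper coloring must be available after each change. Against an \emph{oblivious} adversary, a $(\Delta+1)$-coloring can be maintained in $O(\log\Delta)$ \cite{BCHN18} and even $O(1)$ \cite{HP22,BGKLS22} amortized time.

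Much less is known against an \emph{adaptive} adversary, whose updates may depend on the colors chosen so far. Behnezhad, Rajaraman, and Wasim \cite{BRW25} obtained update time $\otilde(n^{8/9})$, and Flin and Halld\'orsson \cite{FH25} obtained $\otilde(n^{2/3})$. The current bound is $\otilde(\sqrt n)$, proved independently by Gil and Halld\'orsson \cite{GH27} (worst-case) and by Assadi and Yazdanyar \cite{AY27} (amortized).

The papers \cite{FH25,GH27,AY27} all identify $\sqrt n$ as a barrier. To decide whether a random color is free at a node, one scans either its $\Delta$ neighbors or the roughly $n/\Delta$ nodes of that color. This obstacle is present even if there are no near-cliques. Accordingly, the dynamic version of the Molloy--Reed theorem in \cite{AY27} has update time $\otilde(\sqrt n/\gamma)$.

\paragraph{Our contributions.}
We remove this obstacle. Let $t(v)$ be the number of edges in the neighborhood of $v$, and call $\gamma_v=1-2t(v)/\Delta^2$ the \emph{sparsity} of $v$. Our first result holds for all graphs and saves colors at each node in proportion to its current sparsity.

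\begin{theorem}\label{theorem:main}
There are constants $c,C>0$ such that the following holds. Let $0<\varepsilon\le 1/2$ and $\Delta\ge(\log n/\varepsilon)^C$, and suppose that each node is given an ordered list of $\lceil(1+\varepsilon)\Delta\rceil$ colors in advance. There is a fully dynamic algorithm that, whp against an adaptive adversary, maintains a proper coloring in which every node $v$ has one of the first
\[
(1+\varepsilon-c\gamma_v)\Delta
\]
colors of its list. Its amortized update time is $\poly(\log n/\varepsilon)$.
\end{theorem}

\begin{corollary}\label{corollary:sparse}
Suppose that $\gamma_v\ge\gamma$ for all nodes at all times. Then a coloring from lists of size $\Delta+1$ can be maintained against an adaptive adversary in $\poly(\log n/\gamma)$ amortized time whp. If $\Delta\ge\poly(\log n/\gamma)$, then lists of size $(1-\Omega(\gamma))\Delta$ suffice.
\end{corollary}

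The corollary follows by taking $\varepsilon=c\gamma/2$ and padding the lists with colors that are never used. For smaller $\Delta$, the greedy algorithm is fast enough. By Tur\'an's theorem, the corollary covers all graphs of polylogarithmic clique number, but it also allows cliques of size $0.99\Delta$. For very sparse neighborhoods we obtain the bound of \cite{AKS99}.

\begin{theorem}\label{theorem:aks}
Let $2\le f\le\Delta^2$ and suppose that $t(v)\le\Delta^2/f$ for all nodes at all times. Then an $O(\Delta/\log f)$-coloring can be maintained against an adaptive adversary in $\poly(f,\log n)$ amortized time whp.
\end{theorem}

Both theorems rest on the following reduction, which is our main technical result. It provides the degree and density bounds of a fresh random partition, at all times and against an adversary who sees the partition. For $\pi:V\to[M]$, let $G_\pi$ consist of the edges $uv$ with $\pi(u)=\pi(v)$.

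\begin{theorem}\label{theorem:reduction}
For every $0<\varepsilon\le1/2$ there is a number $D_0=\poly(\log n/\varepsilon)$ with the following property. Let $\Delta\ge D_0$, and let $M$ be the power of two for which $D=\Delta/M\in[D_0,2D_0)$. There is a fully dynamic algorithm that, whp against an adaptive adversary, maintains a map $\pi:V\to[M]$ and the graph $G_\pi$ so that after each update every node $v$ satisfies
\[
\deg_{G_\pi}(v)\le(1+\varepsilon)D
\qquad\text{and}\qquad
t_{G_\pi}(v)\le t(v)/M^2+\varepsilon D^2 .
\]
Its amortized update time is $\poly(\log n/\varepsilon)$.
\end{theorem}

The closest earlier tool is the recursive splitting of Bhattacharya, Chakrabarty, Henzinger, and Nanongkai \cite{BCHN18}, which controls degrees and yields $\Delta+o(\Delta)$ colors in polylogarithmic time. Assadi and Yazdanyar \cite{AY26} use it to color triangle-free graphs, where every part is automatically triangle-free. Sparsity is not inherited in this way. Consider a cycle of six cliques of size $(\Delta+1)/3$ in which consecutive cliques are completely joined. All nodes have constant sparsity. Now color the cliques periodically with three ranges of colors, and split the palette into short intervals within these ranges. The parts have the right degrees, yet each is a disjoint union of cliques.

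\paragraph{What about $\Delta+1$ colors in all graphs?}
We do not obtain polylogarithmic time for that problem. On nodes with $\gamma_v<\varepsilon/c$, Theorem \ref{theorem:main} may use up to $\varepsilon\Delta$ additional colors. Our bounds are also amortized, whereas \cite{GH27} gives worst-case time and constant recourse. What our results show is that the cost of testing a color is not an obstacle by itself. A polynomial lower bound on the amortized time of $(\Delta+1)$-coloring would have to rely on near-cliques.

\paragraph{Technical overview.}
We place the $M$ parts at the leaves of a binary tree, in the spirit of \cite{BCHN18}. Each node holds $r=\poly(\log n/\varepsilon)$ \emph{tokens}, which are random paths from the root. Their leaves are the parts that the node may join, much like the sampled lists of palette sparsification \cite{ACK19}. At every point of its path, a token stores the tokens of neighbors that pass through that point. A node can therefore inspect its candidate parts in polylogarithmic time. It can also redraw the last $j$ steps of its paths in time about $2^j$.

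The adversary can bias the tokens. It can choose edges after seeing them, and it can force redraws until it likes the outcome (see \cite{HP26} for a study of such attacks). When too many of its candidate parts become crowded or dense, a node climbs the tree to the first level at which its paths are still good on average, and redraws from there. We need two facts about this procedure.

The first is that the climb succeeds, because for every node almost all parts are good. The second is that level $j$ is reached only $O(N/2^j)$ times in $N$ updates. Both follow from a description-length argument of the kind used in adaptive data analysis \cite{DFHPRR15,CLNRW16}. A redraw uses up to $r$ fresh coins, so a family of tests that is described by $m$ words can expose at most $m$ redraws as atypical. The quality of a subtree with $2^j$ leaves can be estimated by watching a few of its leaves, and a few nodes in each. Hence a record of much less than a $2^{-j}$ fraction of the execution describes all the level-$j$ tests at once. This remains true when we count the changes caused by the redraws themselves.

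Finally, each node joins one of its good candidate parts at random, and we resample these choices wherever a bound is violated. Here we use the dynamic form \cite{AY26,HMRST26} of the resampling method of Moser and Tardos \cite{MT10}. The quality of a token does not depend on these choices, so the bound on the work spent on tokens holds however often we resample.

\subsection{Organization}
Section \ref{section:preliminaries} fixes notation and conventions. Section \ref{section:reduction} proves Theorem \ref{theorem:reduction}. Section \ref{section:coloring} derives Theorems \ref{theorem:main} and \ref{theorem:aks}.

\paragraph{Remark.}
The bound $\Delta$ is known in advance. We allow near-linear preprocessing time in $n$ and in the size of the lists. If all lists are $(1,2,\dots)$, they need not be stored. In Theorems \ref{theorem:main} and \ref{theorem:reduction}, the adversary may see all past random choices.

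\section{Preliminaries}\label{section:preliminaries}
\paragraph{Notations and definitions.}
We write $N(v)$ for the current neighborhood of $v$ and $\rho(v)=2t(v)/\Delta^2$ for its density. A subscript indicates that a quantity is measured in another graph. An event holds \emph{whp} if it fails with probability at most $n^{-a}$, for a constant $a$ of our choice. We assume that $n$ is large and that the number of updates is polynomial in $n$. Amortized bounds hold for every prefix of the updates. Without loss of generality, the adversary is deterministic.

In the analysis we stop the execution after a sufficiently large polynomial number of steps. The bounds that we prove show that whp this limit is not reached. A \emph{word} takes one of $W=n^{O(1)}$ values, where $W$ is large enough for one word to hold any of the constant-length tuples of nodes, moments, and counters used below.

\paragraph{Concentration inequalities.}
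We use the Chernoff--Hoeffding bounds, McDiarmid's bounded differences inequality \cite{McD89}, and the following inequality.

\begin{inequality}[Freedman \cite{Fre75}]\label{inequality:freedman}
Let $X$ be a sum of martingale differences, each at most $B$ in absolute value, whose conditional variances always sum to at most $\sigma^2$. Then $\Pr[|X|\ge x]\le2\exp\left(-\frac{x^2/2}{\sigma^2+Bx/3}\right)$ for all $x>0$.
\end{inequality}

\begin{lemma}\label{lemma:quadratic}
Let $H$ be a graph, and let $Z_u\in[0,1/k]$, $u\in V(H)$, be independent with $\sum_u\mathbb{E}[Z_u]\le3$. Let $Q=\sum Z_uZ_w$, summed over ordered pairs of adjacent nodes. For $0<\xi\le1$, both $\sum_uZ_u$ and $Q$ are within $\xi$ of their expectations, except with probability $O(e^{-\Omega(\xi^2k)})$.
\end{lemma}
\begin{proof}
The claim for the sum is a Chernoff bound. Order the nodes and let $z_u=\mathbb{E}[Z_u]$. Then
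\[
Q-\mathbb{E}[Q]=\sum_u(Z_u-z_u)Y_u,\qquad
Y_u=2\sum_{w\in N_H(u),\,w<u}Z_w+2\sum_{w\in N_H(u),\,w>u}z_w .
\]
If $\sum_uZ_u\le4$, then $Y_u\le14$ for all $u$. The terms $(Z_u-z_u)\min\{Y_u,14\}$ are martingale differences bounded by $14/k$, and their conditional variances sum to $O(1/k)$. Apply Inequality \ref{inequality:freedman}.
\end{proof}

\section{Degree Reduction with Polylogarithmic Update Time}\label{section:reduction}
This section proves Theorem \ref{theorem:reduction}. For a sufficiently large constant $C_0$, set
\[
\lambda=\lceil\log_2n\rceil,\quad
\eta=\frac{\varepsilon}{20},\quad
\delta=\frac{\eta^2}{30\lambda^3},\quad
r=\left\lceil\frac{C_0\lambda}{\delta^2}\right\rceil,\quad
s=\left\lceil\frac{4r}{\delta}\right\rceil,\quad
D_0=s^6 .
\]
Write $M=2^h$. There is nothing to do if $h=0$, so assume $1\le h\le\lambda$.

\subsection{Maintaining Tokens}\label{section:tokens}
\paragraph{Density estimates.}
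Each node keeps a number $\tau_v\le1$, initially $\eta/2$. An update of an edge $xy$ \emph{touches} $x$, $y$, and one uniformly random neighbor of $x$, if there is any. A touched node $v$ estimates $\rho(v)$ to within $\eta/4$ by sampling $O(\log n/\eta^2)$ pairs of neighbors. It sets $\tau_v$ to the estimate plus $\eta/2$, capped at $1$.

\begin{observation}\label{observation:tau}
Whp, $\rho(v)\le\tau_v\le\rho(v)+\eta$ for all nodes at all times.
\end{observation}
\begin{proof}
An update inside $N(v)$ changes $\rho(v)$ by $2/\Delta^2$ and touches $v$ with probability at least $1/\Delta$. Whp, $v$ is touched at least once in every $\eta\Delta^2/16$ such updates. An update at $v$ changes $\rho(v)$ by at most $2/\Delta$ and always touches $v$. Thus $\rho(v)$ drifts by at most $\eta/4$ between estimates.
\end{proof}

\paragraph{Blocks and tokens.}
Identify $[M]$ with the leaves of a complete binary tree. We call the vertices of this tree \emph{blocks}, and view a block at level $j$ as a set of $2^j$ leaves. Each node owns $r$ \emph{tokens}. A token is a downward path that starts at the root and may stop before reaching a leaf. It \emph{visits} the blocks on this path.

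For every token of $v$ and every block $a$ that it visits, we store the list of all tokens that visit $a$ and are owned by neighbors of $v$. Entries come in symmetric pairs, which are cross-linked. We charge the deletion of an entry to its insertion.

For any block $a$ at level $j$ and any leaf $b$, whether or not a token of $v$ visits them, define
\begin{align*}
\ell(v,a)&=\frac{\#\{\text{tokens of nodes in $N(v)$ that visit $a$}\}}{rD2^j},\\
\psi(v,b)&=\frac{\#\{\text{ordered pairs of tokens of adjacent nodes in $N(v)$ that both visit $b$}\}}{(rD)^2}.
\end{align*}
We call $\ell(v,a)$ the \emph{load} of $a$. For fresh random paths, $\ell$ would be at most about $1$ and $\psi$ would be about $\rho(v)$. The \emph{excess} $x(v,b)$ of a leaf $b$ is the maximum of $\psi(v,b)-\tau_v$ and the values $\ell(v,a)-1$ over all non-root blocks $a\ni b$. Its \emph{penalty} is
\[
p(v,b)=\min\{1,\max\{0,\ x(v,b)/\eta-1\}\}.
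\]
So the penalty is $0$ if the excess is at most $\eta$, and it is $1$ if the excess is at least $2\eta$. A block is \emph{heavy} for $v$ if its load is at least $2$. The root is never heavy, and all leaves of a heavy block have penalty $1$.

We extend every function on the leaves to the blocks by averaging. Define
\[
P_j(v)=\frac1r\sum p(v,a),
\qquad
\theta_j=\frac{12\lambda^2\delta}{\eta}+2\delta(h-j),
\]
where the sum has one term for each token of $v$ that reaches level $j$, and $a$ is the level-$j$ block of that token. Note that $\theta_j\le\theta_0$ and $(h+1)\theta_0\le\eta$.

The value $P_j(v)$ can be computed in $2^j\poly(D)$ time. A heavy block contributes $1$. For any other block $a$, the stored list has fewer than $2^{j+1}rD$ tokens, and following them downward gives the loads of all blocks below $a$. The loads above $a$ are lengths of stored lists. We need $\psi(v,b)$ only for leaves that are not heavy, and there we test all pairs.

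\paragraph{Draws.}
A \emph{level-$j$ draw} of $v$, for $1\le j\le h$, first cuts the tokens of $v$ back so that none goes below level $j$. Then each token that ends in a non-heavy level-$j$ block is \emph{extended} to a uniformly random child of that block, independently. The new lists are obtained by scanning those of the parent blocks, in $2^j\poly(D)$ time. The draw is \emph{current} until the next draw of $v$ at level $j$ or higher. All draws are made by the following procedure, where $0\le j\le h$.

\begin{framed}
\noindent$\Refresh(v,j)$:
\begin{enumerate}
\item While $j<h$ and $P_j(v)>\theta_j$, increase $j$ by one.
\item For $i=j,j-1,\dots,1$, make a level-$i$ draw of $v$, and repeat it until $P_{i-1}(v)\le\theta_{i-1}$.
\end{enumerate}
\end{framed}

\noindent The function $p(v,\cdot)$ does not depend on the tokens of $v$, so it is fixed during a call.

\paragraph{Handling an update.}
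Just before a node $v$ receives its first edge, we create its tokens and call $\Refresh(v,h)$. All its lists are empty and all its penalties are zero, so this takes $\poly(D)$ time.

When an edge is updated, we first correct the lists of its endpoints in $O(r^2h)$ dictionary operations. We then process the touched nodes one at a time. A touched node $v$ recomputes $\tau_v$ and calls $\Refresh(v,j)$, where $j\le h$ is the largest level such that $2^{j-1}$ divides the number of times $v$ has been touched. We call these calls \emph{scheduled}. They always have $j\ge1$, and they guarantee the following.

\begin{observation}\label{observation:stable}
While a level-$j$ draw of $v$ is current, $N(v)$ differs in at most $2^{j-1}$ nodes from what it was when the draw was made.
\end{observation}

Section \ref{section:parts} makes further calls of the form $\Refresh(v,0)$. The analysis below allows any number of these, at adaptively chosen moments.

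\subsection{Analysis}\label{section:analysis}
A \emph{test} is a function $g$ from the leaves to $[0,1]$. The \emph{bias} of a draw for $g$ is
\[
\frac1r\sum\bigl(g(a')-g(a)\bigr),
\]
summed over the tokens that the draw extends, where $a$ is the block of the token and $a'$ is the chosen child. Each term is half the difference between $g(a')$ and the value of $g$ on the sibling of $a'$. Hence, if two tests differ by at most $\xi$ on every level-$(j-1)$ block, then the biases of a level-$j$ draw for them differ by at most $\xi$. Summing over levels, and using $g\ge0$ for the tokens that stop, we also get the following.

\begin{observation}\label{observation:telescope}
Suppose that every current draw of $u$ has bias at most $\beta\ge0$ for $g$. Then, for each level $i$, the sum of $g$ over the level-$i$ blocks of the tokens of $u$ is at most $r(\bar g+h\beta)$, where $\bar g$ is the average of $g$ over all leaves.
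\end{observation}

The tests that matter to us depend on events that occur after the draw. We handle them by guessing a short description. A \emph{rule} assigns a test to a draw as a function of three things: a sequence $A$ of words, called the \emph{advice}; one more word $w$; and the history of the execution up to the moment just before the coins of the draw are tossed. A draw is \emph{exposed} by $A$ if, for some $w$, its bias for the assigned test exceeds $\delta$.

\begin{lemma}\label{lemma:advice}
Fix a rule. Whp, for every $m\ge0$, every advice of $m$ words exposes at most $m$ draws of the entire execution.
\end{lemma}
\begin{proof}
Number the draws chronologically. Fix the advice, $m+1$ distinct draw numbers, and a word $w$ for each. Given the history before one of these draws, its test is determined, and $r$ times its bias is a sum of at most $r$ independent mean-zero terms in $[-1/2,1/2]$. By Hoeffding's inequality, the bias exceeds $\delta$ with conditional probability at most $e^{-2\delta^2r}$. All $m+1$ draws occur and have such a bias with probability at most $e^{-2\delta^2r(m+1)}$. There are at most $W^{3(m+1)}$ choices. As $\delta^2r\ge C_0\lambda$, a union bound over these choices and over $m$ completes the proof.
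\end{proof}

\subsubsection{Most Parts Are Good}
\begin{lemma}\label{lemma:root}
Whp, $P_h(v)\le\theta_h$ for all nodes at all times.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lemma:advice} to two fixed rules, described below. Fix a node $v$ and a moment. Since $P_h(v)$ is the average penalty of all leaves, it suffices to bound the fraction of leaves with excess greater than $\eta$.

\emph{Loads.} In the first rule, the advice specifies a set of leaves using $M$ words, and the test is its indicator. We have $M\le\delta\Delta$. By Lemma \ref{lemma:advice} and Observation \ref{observation:telescope}, the following holds.
\begin{quote}
$(\ast)$ Let $S$ consist of a $\sigma$ fraction of the blocks of one level. Then all but $\delta\Delta$ nodes have at most $r(\sigma+h\delta)$ tokens that visit $S$.
\end{quote}
Take $S$ to be the level-$i$ blocks whose load for $v$ exceeds $1+\eta$. Counting the tokens of $N(v)$ in $S$ gives
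\[
\sigma(1+\eta)r\Delta\le r\Delta(\sigma+h\delta)+r\delta\Delta,
\]
so $\sigma\le2h\delta/\eta$. Over all levels $i<h$, these blocks cover at most a $2h^2\delta/\eta$ fraction of the leaves.

\emph{Pairs.} Now let $S$ be the set of leaves $b$ with $\ell(v,b)\le2$ and $\psi(v,b)>\tau_v+\eta$, and let $\sigma=|S|/M$. For a node $u$, let $m(u,b)$ count the tokens at $b$ whose owners lie in $N(u)\cap N(v)$. Define the test $g_u(b)=m(u,b)/(2rD)$ for $b\in S$, and $g_u(b)=0$ elsewhere.

We describe all the tests $g_u$ approximately by one advice. For each $b\in S$, keep each token of $N(v)$ at $b$ independently with probability $s/(rD)$. By the Chernoff bound, there is an outcome with two properties. Each leaf keeps at most $3s$ tokens. Also, for every $u$ and $b$, the number of kept tokens at $b$ whose owners are adjacent to $u$, divided by $2s$, is within $\delta$ of $g_u(b)$. The advice lists the owner and the leaf of every kept token, using at most $3sM\le\delta\Delta$ words.

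For a draw of $u$, the second rule computes these ratios from the advice and caps them at $1$. It uses the neighborhood that $u$ has at the time of the draw. Consider a current draw at level $j$. Each owner is listed at most $r$ times. By Observation \ref{observation:stable}, using the older neighborhood changes the value of a level-$(j-1)$ block by at most $r/(2s)\le\delta$. The assigned test is therefore within $2\delta$ of $g_u$ on these blocks. By Lemma \ref{lemma:advice}, for all but $\delta\Delta$ nodes $u$, every current draw of $u$ has bias at most $3\delta$ for $g_u$. Observation \ref{observation:telescope} now gives
\[
(rD)^2\sum_{b\in S}\psi(v,b)
=2rD\sum_{u\in N(v)}\ \sum_{\substack{\text{tokens of $u$}\\ \text{at a leaf $b$}}}g_u(b)
\le2r^2D\Bigl(\sum_{u\in N(v)}\bar g_u+4h\delta\Delta\Bigr).
\]
Let $k(w)$ be the number of tokens of $w$ that visit $S$. There are at most $\tau_v\Delta^2$ ordered pairs $(u,w)$ of adjacent nodes in $N(v)$, and each $w$ is the second node of at most $\Delta$ of them. Summing over these pairs and using $(\ast)$,
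\[
\sum_{u\in N(v)}\bar g_u=\frac1{2rDM}\sum_{(u,w)}k(w)
\le\frac{\tau_v\Delta^2r(\sigma+h\delta)+\delta\Delta^2r}{2r\Delta}
\le\frac\Delta2(\tau_v\sigma+2h\delta).
\]
Thus $(rD)^2\sum_{b\in S}\psi(v,b)\le r^2D\Delta(\tau_v\sigma+10h\delta)$. By the definition of $S$, the left side is at least $r^2D\Delta\,\sigma(\tau_v+\eta)$. Hence $\sigma\le10h\delta/\eta$.

Together, the two cases cover all leaves of excess greater than $\eta$. These form at most a $12\lambda^2\delta/\eta=\theta_h$ fraction of the leaves.
\end{proof}

It follows that $P_i(v)\le\theta_i$ whenever a level-$i$ draw of $v$ is made. Call a token of $v$ \emph{usable} if it reaches a leaf $b$ with $p(v,b)<1$.

\begin{observation}\label{observation:usable}
When a call to $\Refresh(v,\cdot)$ ends, $v$ has at least $(1-\eta)r$ usable tokens.
\end{observation}
\begin{proof}
A token stops at level $i\ge1$ only if its block was heavy when the current level-$i$ draw was made. Each such token contributed $1/r$ to $P_i(v)$ at that time, so there are at most $\theta_0r$ of them per level. Since $P_0(v)\le\theta_0$, at most $\theta_0r$ tokens reach a leaf of penalty $1$. Finally, $(h+1)\theta_0\le\eta$.
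\end{proof}

\subsubsection{High Levels Are Rarely Redrawn}
A draw of $v$ is \emph{spoiled} if, at some moment while it is current, its bias for the test $p(v,\cdot)$ of that moment exceeds $2\delta$. The next lemma is the main step of the analysis.

\begin{lemma}\label{lemma:spoiled}
Whp, the following holds for every level $j\ge1$ and every moment $T$. If $N$ updates and $R$ draws have been made by $T$, then at most $(N+R)/(4\lambda2^j)$ level-$j$ draws have been spoiled by $T$.
\end{lemma}
\begin{proof}
Fix $j$. For the analysis only, take the following random sample $\omega$, independently of the execution. Each leaf is \emph{watched} with probability $\min\{1,s/2^j\}$, and a block is watched if it contains a watched leaf. For each block $a$ at a level $i<h$, each node is \emph{selected at $a$} with probability $s/(D2^i)$. All these choices are independent.

\emph{The advice.} Record the following events up to moment $T$, each in one word that includes its time.
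\begin{enumerate}
\item[(a)] A token starts or stops visiting a watched non-root block at which its owner is selected.
\item[(b)] For a watched leaf $b$ and two tokens whose owners are selected at $b$, the statement ``both tokens visit $b$ and their owners are adjacent'' becomes true or becomes false.
\end{enumerate}
We bound the expected length of the record for a fixed execution. Without the restriction to the sample, there are at most $2rR$ events of type (a). One at level $i$ is recorded with probability at most $(2^is/2^j)\cdot s/(D2^i)=s^2/(D2^j)$.

For type (b), an edge update makes at most $r^2$ statements true. A draw makes at most $4r^2D$ statements true, because a token enters a leaf only from a non-heavy parent. All statements are initially false, so there are at most $2(r^2N+4r^2DR)$ such events. Each is recorded with probability at most $(s/2^j)(s/D)^2$. The expected length is thus at most $10r^2s^3(N+R)/(D2^j)$. By Markov's inequality and $D\ge s^6$, with probability at least $3/4$ over $\omega$ the length is at most
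\[
\frac{40r^2s^3(N+R)}{D2^j}\le\frac{N+R}{4\lambda2^j}.
\]

\emph{The rule.} For each fixed $\omega$ we define a rule. It assigns the zero test to draws at levels other than $j$. Consider a level-$j$ draw of $v$, and let $N^\circ$ be the neighborhood of $v$ when it is made. The extra word $w$ specifies a moment $t$ and a value for $\tau_v$. For a watched non-root block $a$ and a node $u\in N^\circ$, let
\[
Z_{u,a}=\frac{\mathbf 1[u\text{ is selected at }a]\cdot\#\{\text{tokens of $u$ that visit $a$ at moment $t$}\}}{rs}.
\]
Estimate the load of $a$ by $\sum_uZ_{u,a}$. For a watched leaf $b$, estimate $\psi(v,b)$ by $\sum Z_{u,b}Z_{u',b}$, summed over the ordered pairs in $N^\circ$ that are adjacent at moment $t$. Both estimates are determined by the advice, $t$, and $N^\circ$. They yield an estimated penalty for each watched leaf. The assigned test is constant on each level-$(j-1)$ block. Its value there is the average estimated penalty of the watched leaves of the block, or $0$ if there are none.

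\emph{Accuracy.} Again fix the execution. Take a moment $t\le T$ at which the draw is current, and the value of $\tau_v$ at $t$. Let $p^\circ$ be the penalty at moment $t$, computed with $N^\circ$ in place of $N(v)$.

The variables $Z_{u,a}$ lie in $[0,1/s]$, and the estimates are unbiased for the quantities that define $p^\circ$. Consider a watched leaf. If all its blocks have load at most $3$, then by Lemma \ref{lemma:quadratic} all its estimates are within $\delta\eta/4$ whp. Otherwise, whp one of its estimated loads is at least $2$, and both the estimated penalty and $p^\circ$ equal $1$. In either case the estimated penalty is within $\delta/4$ of $p^\circ$. Moreover, in a level-$(j-1)$ block either all leaves are watched or, whp, at least $s/4$ random leaves are. So whp the average of $p^\circ$ over them is within $\delta/4$ of its average over the block.

It remains to compare $p^\circ$ with $p(v,\cdot)$. Suppose that we add one token to those being counted. At each level $i$, this raises the load of at most one block, by $1/(rD2^i)$. It raises $\psi$ at one leaf at most. That increase is at most $4/(rD)$ unless the leaf is already heavy, in which case its penalty stays $1$. Hence the average penalty of a level-$(j-1)$ block changes by at most $(h+4)/(\eta rD2^{j-1})$. By Observation \ref{observation:stable}, passing from $N^\circ$ to $N(v)$ adds or removes at most $r2^{j-1}$ tokens. The total change is at most $(h+4)/(\eta D)\le\delta/2$.

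Take a union bound over draws, moments, and blocks. With probability at least $3/4$ over $\omega$, all these tests are within $\delta$ of the corresponding $p(v,\cdot)$ on every level-$(j-1)$ block. In that case, the record exposes every level-$j$ draw spoiled by $T$.

\emph{Conclusion.} For each fixed $\omega$, the conclusion of Lemma \ref{lemma:advice} holds whp for the rule of $\omega$. By Markov's inequality, whp the execution is such that this conclusion holds with probability at least $3/4$ over $\omega$. For such an execution and any $T$, some $\omega$ satisfies this conclusion, the length bound, and the accuracy bound simultaneously. The number of spoiled draws is then at most the length of its record.
\end{proof}

\begin{lemma}\label{lemma:token-time}
Whp, during the first $N$ updates the token structure takes $N\poly(D)$ time, plus $\poly(D)$ time for each call to $\Refresh(\cdot,0)$. The number of list insertions is at most $N\poly(D)$, regardless of the number of such calls.
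\end{lemma}
\begin{proof}
The difference $P_{j-1}(v)-P_j(v)$ is at most the bias of the current level-$j$ draw for $p(v,\cdot)$. So if $P_j(v)\le\theta_j$ and $P_{j-1}(v)>\theta_{j-1}$, that draw is spoiled. This has two consequences. Every draw that Step 2 rejects is spoiled. Also, if Step 1 increases the level and stops at $j$, then the current level-$j$ draw is spoiled and is replaced immediately. For $j=h$ we use Lemma \ref{lemma:root} here.

Let $X$ be the total number of spoiled draws. Lemma \ref{lemma:spoiled} gives $X\le(N+R)/(4\lambda)$. There are at most $5N$ initial or scheduled calls, and at most $X$ other calls that make a draw. Apart from rejected draws, a call makes at most $h$ draws. Therefore
\[
R\le5hN+(h+1)X\le5\lambda N+(N+R)/2,
\]
and so $R\le11\lambda N$. By Lemma \ref{lemma:spoiled} again, at most $3N/2^j$ level-$j$ draws are spoiled.

A rejected level-$j$ draw costs $2^j\poly(D)$. Apart from these, a call whose Step 1 stops at level $j$ costs $2^j\poly(D)$. If the call increased the level, we charge it to the spoiled draw that it replaces. All these costs sum to $N\poly(D)$ per level. At most $3N/2^{j-1}$ scheduled calls start at level $j$, so those that do not increase the level also cost $N\poly(D)$ per level. Initial calls cost $\poly(D)$ each. Each remaining call evaluates $P_0$ and changes nothing.
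\end{proof}

\subsection{Choosing the Parts}\label{section:parts}
The procedure $\Pick(v)$ calls $\Refresh(v,0)$, chooses a usable token of $v$ uniformly at random, and sets $\pi(v)$ to its leaf. We run $\Pick(v)$ after every initial or scheduled call for $v$. Thus $\pi(v)$ is the leaf of one of the current tokens of $v$. The list of that token has fewer than $2rD$ entries when it is chosen, and it contains a token of every neighbor of $v$ in $G_\pi$. So $G_\pi$ can be maintained in $\poly(D)$ amortized time per pick. Nodes that have never had an edge are placed arbitrarily.

A node $v$ is \emph{violated} if
\[
\deg_{G_\pi}(v)>(1+10\eta)D\qquad\text{or}\qquad 2t_{G_\pi}(v)>(\tau_v+10\eta)D^2 .
\]
A pick can create a violation only at the picked node or at its new neighbors in $G_\pi$. We can therefore keep a queue of candidates and check each in $\poly(D)$ time. After the touched nodes of an update have been processed, we apply the following step as long as some node $v$ is violated. Let $b=\pi(v)$.
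\begin{enumerate}
\item[(I)] If $p(v,b)=1$, run $\Pick(v)$.
\item[(II)] Otherwise, let $U$ be the set of all neighbors of $v$ that have a token at $b$. Run $\Pick(u)$ for every $u\in U$, in the order of their identifiers.
\end{enumerate}

\begin{lemma}\label{lemma:fixes}
Whp, the first $N$ updates cause at most $N\poly(D)$ steps of types (I) and (II).
\end{lemma}
\begin{proof}
Let $F_1$ and $F_2$ count the two types. In a step of type (I), the penalty $p(v,b)$ was below $1$ at the last pick of $v$. Neither $\tau_v$ nor the tokens of $v$ have changed since. So a load on the path to $b$ has increased, or $\psi(v,b)$ has. In either case an entry was inserted into a list of $v$ after that pick. This is true even if the cause was a new edge inside $N(v)$, since both its endpoints then redrew their leaves. By Lemma \ref{lemma:token-time}, $F_1\le N\poly(D)$.

To bound $F_2$, fix the sequence of coins used by the draws, which is independent of the randomness of the picks. The \emph{log} of an execution lists, in order and in one word each, the updates and the steps. An update is recorded with its touched nodes and their new values of $\tau$. A step is recorded with $v$, $b$, and its type. From a log we can replay the graph and the tokens without knowing the outcome of any pick, because the set $U$ depends only on the graph and the tokens. Thus a fixed log determines the sequence of picks and the set of usable tokens in each. In this replay, the outcomes of the picks are independent.

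Consider a step of type (II) in a fixed log. We may assume that $p(v,b)<1$ in the replay, and that each pick has at least $(1-\eta)r$ usable tokens, by Observation \ref{observation:usable}. Let $Z_u=\mathbf 1[\pi(u)=b]/D$ for $u\in U$. This variable is determined by the latest pick of $u$. If $u$ has $m_u$ tokens at $b$, then $\mathbb{E}[Z_u]\le m_u/((1-\eta)rD)$. In the notation of Lemma \ref{lemma:quadratic}, applied to the graph induced by $U$,
\[
\mathbb{E}\Bigl[\sum_uZ_u\Bigr]\le\frac{1+2\eta}{1-\eta}\le1+4\eta,
\qquad
\mathbb{E}[Q]\le\frac{\tau_v+2\eta}{(1-\eta)^2}\le\tau_v+6\eta .
\]
The step can occur only if one of these variables exceeds its mean by $4\eta$. This has probability $e^{-\Omega(\eta^2D)}$. All of $U$ is then picked again, so distinct steps of type (II) concern disjoint sets of picks. A fixed log is therefore a prefix of the true log with probability at most $e^{-\Omega(\eta^2DF_2)}$.

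For a given value of $F_2$, at most $W^{2F_2}$ logs satisfy $F_2>N+F_1$. Since $\eta^2D\gg\log W$, whp none of them occurs. Hence $F_2\le N+F_1$ at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:reduction}]
Each step makes at most $2rD$ picks. By Lemmas \ref{lemma:token-time} and \ref{lemma:fixes}, the total time for $N$ updates is $N\poly(D)$. When an update is finished, no node is violated. So every degree in $G_\pi$ is at most $(1+\varepsilon)D$. By Observation \ref{observation:tau},
\[
t_{G_\pi}(v)\le(\rho(v)+11\eta)D^2/2\le t(v)/M^2+\varepsilon D^2 .\qedhere
\]
\end{proof}

\section{Coloring Algorithms}\label{section:coloring}
We give disjoint sets of colors to the parts and color $G_\pi$. Since its degree is small, we can afford $\poly(D)$ time per change. After each update of $G$, we pass the changes of $G_\pi$ to the coloring algorithm in the following order. First we delete the removed edges and all edges of nodes that change their part. Then we move these nodes, and finally we insert the missing edges. Every intermediate graph is a subgraph of the old or the new $G_\pi$. The amortized number of changes is $\poly(D)$.

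\subsection{Saving Colors at Sparse Nodes}\label{section:sparse}
The next lemma combines the one-round coloring of Molloy and Reed \cite{MR97} (see \cite{EPS15} for lists) with dynamic resampling \cite{AY26,HMRST26}. We include a proof because we need a local list version. Let $c=1/24000$.

\begin{lemma}\label{lemma:small-degree}
Let $0<\xi<1$, and let $d\ge C_1\log n/\xi^2$ be an integer, where $C_1$ is a large constant. Let $H$ be a dynamic graph of maximum degree at most $d$. Each node has an ordered list of $d+1$ colors, which may be replaced by another list from a fixed family of polynomial size. Let $\gamma^H_v=1-2t_H(v)/d^2$. Whp against an adaptive adversary, one can maintain a proper coloring in which every $v$ has one of the first $(1+\xi-c\gamma^H_v)d+1$ colors of its list, in $\poly(d)$ amortized time per change.
\end{lemma}
\begin{proof}
Each node has an independent random seed. According to its seed, with probability $1/10$ the node \emph{proposes} a uniformly random color among the first $q=\lceil0.9d\rceil$ colors of its list. It \emph{keeps} this color if no neighbor proposes it. Let $B_v$ be the number of neighbors of $v$ that keep no color, plus the number of distinct colors of the list $L(v)$ that are kept by neighbors. Call $v$ \emph{deficient} if $B_v>(1+\xi-c\gamma^H_v)d$. If no node is deficient, then the kept colors can be completed to the required coloring by giving each remaining node its first available color.

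We claim that for a fixed graph and fixed lists, $v$ is deficient with probability $e^{-\Omega(\xi^2d)}$. Write $\gamma=\gamma^H_v$. Since $B_v\le\deg_H(v)$, we may assume that $\gamma\ge\xi$ and $\deg_H(v)\ge(1-\gamma/4)d$. Then $N_H(v)$ has at least $\gamma d^2/5$ non-adjacent pairs. Call a color a \emph{witness} if it lies outside $L(v)$ and exactly one neighbor of $v$ proposes it, or if exactly two neighbors propose it and they are non-adjacent. A witness that is kept by its proposers lowers $B_v$ by at least one from $\deg_H(v)$.

Call a neighbor \emph{far} if at least $d/5$ of its first $q$ colors lie outside $L(v)$. Given that one or two neighbors propose a color, no other neighbor does with probability at least $1/2$. If at least $\gamma d/10$ neighbors are far, then the expected number of witnesses is at least $\gamma d/1000$. Otherwise, at least $\gamma d^2/10$ non-adjacent pairs contain no far node. Each such pair has at least $1.4d-(d+1)\ge d/3$ common colors among its first $q$. The expected number of witnesses is then at least
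\[
\frac{\gamma d^2}{10}\cdot\frac d3\cdot\frac1{(10q)^2}\cdot\frac12\ge\frac{\gamma d}{6000}.
\]
The number $m$ of witnesses depends on at most $d$ seeds, and each affects it by at most $2$. By McDiarmid's inequality, $m\ge\gamma d/12000$ except with probability $e^{-\Omega(\gamma^2d)}$.

Now expose the seeds outside $N_H(v)$. Each such node conflicts with the proposers of at most one witness, independently of the others. The expected number of nodes that do so is at most $2md/(10q)\le m/4$. By the Chernoff bound, at least $m/2\ge c\gamma d$ witnesses are kept, except with probability $e^{-\Omega(m)}$. This proves the claim.

While some node is deficient, the algorithm resamples all seeds within distance $2$ of it. Consider the log of changes and resampled centers. A fixed log determines the graphs and the lists, and its resampling steps concern disjoint sets of seed values. So a fixed log with $F$ resampling steps occurs with probability $e^{-\Omega(\xi^2dF)}$. As in Lemma \ref{lemma:fixes}, whp $F$ never exceeds the number of changes.

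When no deficient node is left, we uncolor all nodes within distance $2$ of a changed edge, list, or seed. Those that keep a color take it, and the others take their first available color. For all other nodes, the kept color, $B_v$, and $\gamma^H_v$ are unchanged. Each change or resampling step costs $\poly(d)$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Theorem \ref{theorem:reduction} with accuracy $\xi=\varepsilon/10$, and let $d=\lfloor(1+\xi)D\rfloor$. During preprocessing, assign each color to a uniformly random part. By the Chernoff bound, whp the following holds for every node $v$, part $b$, and $k\le d+1$: at least $k$ of the first $(k+\xi D)M$ colors of $v$ are assigned to $b$. If all lists are $(1,2,\dots)$, we use residues modulo $M$ instead.

Apply Lemma \ref{lemma:small-degree} to $H=G_\pi$, where the list of $v$ consists of its first $d+1$ colors that are assigned to $\pi(v)$. Different parts use different colors, so the result is a proper coloring of $G$. Since $d\ge D$, Theorem \ref{theorem:reduction} gives $\gamma^H_v\ge\gamma_v-2\xi$. The position of the color of $v$ in its short list is therefore at most
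\[
(1+2\xi-c\gamma_v)d+1\le(1+5\xi-c\gamma_v)D .
\]
Its position in the original list is at most $(1+6\xi-c\gamma_v)\Delta$. The amortized update time is $\poly(D)$.
\end{proof}

\subsection{Very Sparse Neighborhoods}\label{section:aks}
As in the static proof of \cite{AKS99}, we split the graph into triangle-free pieces. We then use the following result.

\begin{theorem}[Assadi and Yazdanyar \cite{AY26}]\label{theorem:triangle-free}
An $O(z/\log z)$-coloring of a fully dynamic triangle-free graph of maximum degree at most $z$ can be maintained against an adaptive adversary in $\poly(z)\log n$ amortized time whp.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:aks}]
Apply Theorem \ref{theorem:reduction} with $\varepsilon=1/f$, and let $H=G_\pi$ and $d=\lceil2D\rceil$. If $\Delta<D_0$, take $H=G$, $M=1$, and $d=\Delta$ instead. In both cases $d\le\poly(f,\log n)$ and $Md=O(\Delta)$. The degrees of $H$ are at most $d$, and every node lies in at most $d^2/f$ triangles of $H$. If $f<2^{24}$, it suffices to color $H$ greedily with $d+1$ colors per part. Otherwise, let
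\[
g=f^{1/3}\le d,\qquad k=\lceil d/g\rceil,\qquad z=\lceil100g\rceil .
\]

A \emph{forbidden set} is the node set of a triangle of $H$ or of a (not necessarily induced) star of $H$ with $z$ leaves. A node lies in at most $d^2/f\le(k/16)^2$ triangles and in at most $(z+1)\binom dz\le(k/16)^z$ such stars. Thus it lies in at most $(k/16)^u$ forbidden sets of size $u+1$, for $u\in\{2,z\}$.

We maintain an assignment of the nodes to $k$ classes with no forbidden set inside a class. Initially the classes are independent and uniform. When an edge is inserted into $H$, we unassign one endpoint and push it onto a stack. While the stack is not empty, we pop a node and give it a uniformly random class. If this places a forbidden set inside a class, we unassign and push all nodes of one such set. That set contains the popped node, so the invariant is restored.

We bound the probability that the first $N$ changes of $H$ cause at least $T$ pops. Record the changes and the outcome of each of the first $T$ pops, which is a success, a triangle, or a star. For a failure, also record which forbidden set containing the popped node was chosen. A fixed record determines the sequence of popped nodes. A failure of size $u+1$ requires $u+1$ specified random values to be equal, and distinct failures concern disjoint values. It thus contributes a factor $k^{-u}$ to the probability of the record and a factor of at most $(k/16)^u$ to the number of records. Also $T\le N+\sum(u+1)$, so $\sum u\ge2(T-N)/3$. The total probability is at most
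\[
n^{O(N)}\cdot3^T\cdot16^{-2(T-N)/3}.
\]
Since $16^{2/3}>6$, whp there are $O(N\log n)$ pops for every $N$. Each pop takes $\poly(d)\log n$ time.

The edges of $H$ inside the classes form a triangle-free graph of maximum degree less than $z$. Whenever the stack becomes empty, we pass the changes of this graph to the algorithm of Theorem \ref{theorem:triangle-free}, deletions first. The final color of a node is the triple consisting of its part, its class, and the color given by that algorithm. This coloring is proper and uses $Mk\cdot O(z/\log z)=O(\Delta/\log f)$ colors. The amortized update time is $\poly(f,\log n)$.
\end{proof}

\end{document}
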